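\documentstyle[aps]{revtex}
\begin{document}
\tightenlines
\title{Warm inflation: Matter and metric power spectra for an arbitrary
thermal history, and their suppression on large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study strongly dissipative warm inflation without assuming that the
thermal bath is stationary. The stochastic equations for the inflaton,
the radiation and the metric are reduced to one quadrature over the
background, with a bound on the error and with no slow-roll expansion
inside the horizon. For a friction $\Upsilon\propto T^c$ this determines
the large-scale suppression factor that earlier work postulated. It is
common to matter and metric, it sets in well inside the initial Hubble
radius, and its index is $3+6c$ for a homogeneous start. For every
history that ends in a steady state, the spectrum divided by $k^{3+6c}$
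is a Laplace transform in $k^2$ of a positive measure. Conversely, every
such transform can be approached by some potential and friction. Sharp
bounds on the tilt and the running follow. The ratio of metric to matter
power is obtained through Hubble exit and is at most $(V_\phi/2V)^2$.
All results are asymptotic in large $\Upsilon/H$.
\end{abstract}
\noindent PACS number(s): 98.80.Cq

\section{Introduction}

In warm inflation the inflaton loses energy to a radiation bath while it
drives the expansion, and the thermal noise of the bath seeds the density
perturbations \cite{berera}. If this stage had a beginning, the spectrum
should lack power on the largest scales. Berera, Fang and Hinshaw
\cite{bfh} described that deficit by the factor
\begin{equation}\label{ansatz}
G^2(k)=\left[1+(k_o/k)^{n_{\rm sup}}\right]^{-1},
\end{equation}
where causality requires $n_{\rm sup}\ge3$ for a scale-invariant plateau.
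Bellini \cite{bellini} used (\ref{ansatz}) to coarse-grain both the
inflaton and the metric. He found their ratio of powers to be
$(\alpha\,dH/d\phi)^2$, with $\alpha(T)$ a phenomenological coupling, and
concluded that the metric amplitude is very small. The shape
(\ref{ansatz}), its two parameters and $\alpha$ were all inputs. Lee and
Fang \cite{leefang} modelled a step-like suppression for constant
friction. For cold inflation after a radiation era the cutoff has been
computed \cite{cold}.

It was later found that a temperature-dependent friction changes the
spectrum drastically. For $\Upsilon\propto T^c$ and $\Upsilon\gg H$,
Graham and Moss \cite{gm} identified a mode that grows as $a^{3c}$ inside
the horizon, and obtained the amplitude by matched asymptotic expansions.
Their analysis and its extensions \cite{my,mg} assume a stationary bath
and neglect the metric. Time-dependent backgrounds are treated
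numerically \cite{codes}. The closest study that I know measures the
response to a varying friction with such a code, at $\Upsilon\sim10H$,
and compares it with a reduced freeze-out model \cite{gang}.

I use the standard hydrodynamic description \cite{bbmr,mg}. The bath is
a perfect fluid with density $\rho\propto T^4$ and four-velocity $U^\mu$.
Gravity is Einstein's, with reduced Planck mass $M$, and
\begin{eqnarray}
\nabla^\mu\nabla_\mu\phi-V_\phi&=&\Upsilon U^\mu\partial_\mu\phi-\xi,
\label{kg}\\
\nabla_\mu T^{\mu}_{(r)\nu}&=&-(\Upsilon U^\mu\partial_\mu\phi-\xi)\,
\partial_\nu\phi. \label{fluid}
\end{eqnarray}
The Gaussian noise has
$\langle\xi\xi'\rangle=2\Upsilon Ta^{-3}\delta(t-t')
\delta^3(\vec x-\vec x')$. The functions $V(\phi)$ and $\Upsilon(\phi,T)$
are left free.

My purpose is to solve the linearized equations at strong friction for a
general history of the bath, and so to calculate what was assumed in
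\cite{bellini}. The general spectrum is given by (\ref{Sigma}) and
(\ref{Pzeta}), and the suppression factor by (\ref{W}). Equation
(\ref{laplace}) and its converse determine which factors can occur.

\section{Dynamics of the inflaton and the bath}

\subsection{Dynamics of the background}

The homogeneous fields obey
\begin{equation}\label{bg}
\ddot\phi+(3H+\Upsilon)\dot\phi+V_\phi=0,\qquad
\dot\rho+4H\rho=\Upsilon\dot\phi^2,\qquad
3M^2H^2=V+\rho+\dot\phi^2/2 .
\end{equation}
I take $\dot\phi\ne0$. A prime denotes $d/dN$, where $N=\ln(a/a_i)$ counts
e-folds from the initial time $t_i$. With $h=4\rho/3$, define
\begin{equation}
q=\frac{\Upsilon}{H},\quad
c=\frac{\partial\ln\Upsilon}{\partial\ln T},\quad
\beta=\frac{\dot\phi}{H}\frac{\partial\ln\Upsilon}{\partial\phi},\quad
\lambda=\frac{\ddot\phi}{H\dot\phi},\quad
g=\frac{\Upsilon\dot\phi^2}{Hh},\quad
\epsilon_r=\frac{h}{2M^2H^2},\quad
\epsilon_\phi=\frac{g\epsilon_r}{q}.
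\end{equation}
The usual dissipation ratio is $Q=q/3$. Equations (\ref{bg}) give
\begin{equation}
\epsilon\equiv-\frac{H'}{H}=\epsilon_r+\epsilon_\phi,\qquad
b\equiv\frac{T'}{T}=\frac g3-1,\qquad (\ln\rho a^3)'=g+b .
\end{equation}
A freely cooling bath has $g=0$ and a stationary one has $g=3$.
Differentiating the field equation gives
\begin{equation}\label{Vpp}
V_{\phi\phi}/H^2+q\beta=-q(\lambda+cb)+m_0,\qquad
m_0=3\epsilon-3\lambda-\lambda'-\lambda^2+\epsilon\lambda .
\end{equation}

\subsection{First order fluctuations and the metric}

On spatially flat slices let the lapse be $1+A$, the expansion of the
normals be $H(3-\kappa)$, and $U_i=\partial_iv$. For a Fourier mode put
\begin{equation}
z=\frac{k}{aH},\quad
\psi=\frac{H\delta\phi}{\dot\phi},\quad
\eta=\frac{\dot{\delta\phi}}{\dot\phi}-A,\quad
\theta=\frac{\delta T}{T},\quad u=Hv,\quad w=zu,\quad
j=\frac{\xi}{\Upsilon\dot\phi}.
\end{equation}
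For any variable $x$ I write
$\langle x_{\vec k}x_{\vec k'}\rangle=(2\pi)^3\delta^3(\vec k+\vec k')
\|x\|^2$ and ${\cal P}_x=k^3\|x\|^2/2\pi^2$. The noise $j$ is white in
$N$, with intensity
\begin{equation}
J=\frac{2T}{a^3q\dot\phi^2}=\frac{2T}{a^3gh}.
\end{equation}

The momentum and energy constraints are $2M^2HA=\dot\phi\delta\phi-hv$
and $2M^2H^2\kappa=-\delta\rho_{\rm tot}$. Together with the Poisson
equation for the Bardeen potential $\Phi$, they read
\begin{equation}\label{constr}
A=\epsilon_\phi\psi-\epsilon_ru,\qquad
\kappa=-3\epsilon_r\theta-\epsilon_\phi\eta+(q+3+\lambda)\epsilon_\phi\psi,
\qquad z^2\Phi=\kappa-3A .
\end{equation}
Let $m=z^2/q-\lambda-cb$. The definition of $\eta$, Eq.~(\ref{kg}) with
(\ref{Vpp}), and the two components of (\ref{fluid}) become
\begin{eqnarray}
\psi'&=&\eta+A-(\epsilon+\lambda)\psi,\nonumber\\
\eta'&=&-q(\eta+c\theta+m\psi)-(3+\lambda)\eta-m_0\psi+\lambda A+\kappa+qj,
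\nonumber\\
3\theta'&=&zw+(c-4)g\theta+2g\eta+g\beta\psi+3bA+\kappa-gj,\nonumber\\
w'&=&-z(\theta+g\psi)-(4g/3-\epsilon_r)w-z\epsilon_\phi\psi .
\label{system}
\end{eqnarray}
These linear equations are exact. As a check, when the noise and the
$z^2$ terms are dropped they admit the time translation
$(\psi,\eta,\theta,u)=(1,\lambda,b,-1)$, with $A=\epsilon$ and
$\kappa=3\epsilon$.

\subsection{The growing mode on an arbitrary background}

Define
\begin{equation}\label{mu}
\mu=c(g+b)-\epsilon-\frac{z^2}{q},\qquad E(N)=\exp\int_0^N\mu\,dN' .
\end{equation}
I consider modes with $z_i\equiv z(0)\gg1$ and follow them down to a fixed
$z_0>0$. The assumptions are the following, for some $C<\infty$ and
$0<\gamma\le1$.

(i) The functions $c,\beta,\lambda,g,\epsilon_r,\epsilon_\phi,q'/q$ and
their first two derivatives are bounded by $C$, and $z^2\le Cq$.

(ii) Each of the three rates
\begin{equation}\label{rates}
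1-\epsilon,\qquad \mu+\frac23(2+c)g,\qquad \mu-\frac12(\ln J)'
\end{equation}
has integral at least $\gamma(N-N')-C$ over every interval $[N',N]$.

(iii) The initial data are independent of the later noise and are at most
of thermal size: $\|\theta\|^2,\|w\|^2\le CT/(ha^3)$ and
$\|\eta\|^2\le CT/(\dot\phi^2a^3)$. The initial $\psi$ is unrestricted.

No background parameter other than $1/q$ has to be small. In steady slow
roll with $z^2\ll q$ the rates (\ref{rates}) equal $1$, $4+5c$ and
$3c+3/2$. Any smooth transient of bounded length is absorbed in $C$,
including an initial radiation-dominated stage. Constants in $O(\cdot)$
depend only on $C$, $\gamma$ and $z_0$. Note that $1/q=O(z^{-2})$.

The method is asymptotic diagonalization in the manner of Levinson
\cite{levinson}. Replace $\eta$ by $\nu=(\eta+c\theta+m\psi)/q$, and let
$X=(\psi,\theta,w,\nu)$. Write $\simeq$ for equality up to the noise and
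to terms $O(1/z)X$. Then (\ref{system}) gives
\begin{eqnarray}
\psi'&\simeq&q\nu-c\theta+(cb-\epsilon-z^2/q)\psi,\nonumber\\
\theta'&\simeq&\frac z3w+\frac{2g}{3}q\nu
-\left[\frac{(4+c)g}{3}+\epsilon_r\right]\theta+O(1)\psi+O(1)\nu,
\nonumber\\
w'&\simeq&-z(\theta+g\psi)-(4g/3-\epsilon_r)w,\nonumber\\
\nu'&\simeq&-q\nu+O(1)\nu .
\end{eqnarray}
The large couplings to $\nu$ cancel in the combinations
\begin{equation}
y_0=\psi+\nu,\qquad \sigma=\theta+g\psi+\frac{5g}{3}\nu,\qquad
\omega=w+\frac{5gz}{3q}\nu .
\end{equation}
This change of variables is bounded and has a bounded inverse. It yields
\begin{eqnarray}
y_0'&\simeq&\mu y_0-c\sigma+O(1)\nu,\nonumber\\
\sigma'&\simeq&\frac z3\omega-\left[\frac43(1+c)g+\epsilon_r\right]\sigma
+O(1)y_0+O(1)\nu,\nonumber\\
\omega'&\simeq&-z\sigma-(4g/3-\epsilon_r)\omega .\label{reduced}
\end{eqnarray}
The noise $j$ enters $y_0'$ with coefficient $1+O(1/q)$, and the other
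equations with bounded coefficients.

For the vector $y=(y_0,\ \sigma\pm i\omega/\sqrt3,\ \nu)$ we therefore
have $y'\simeq(\Lambda+R)y$, where
$\Lambda={\rm diag}(0,\mp iz/\sqrt3,-q)$. By (i), $R$ and $R'$ are
bounded. The diagonal part of $R$ is
\begin{equation}
R_d={\rm diag}\left(\mu,\ -\frac23(2+c)g,\ -\frac23(2+c)g,\ O(1)\right),
\end{equation}
since $\epsilon_r$ cancels in the mean of the two damping rates in
(\ref{reduced}).

Fix a large constant $Z_0$ and consider times before $z$ first reaches
$Z_0$. The entries of $\Lambda$ are then separated by at least
$z/\sqrt3$. Put $y=(1+S)Y$, with $S_{aa}=0$ and
$S_{ab}=R_{ab}/(\Lambda_b-\Lambda_a)$ for $a\ne b$. Then $S$ and $S'$ are
$O(1/z)$, and $S\Lambda-\Lambda S=R-R_d$. Hence
\begin{equation}\label{diag}
Y'=\left[\Lambda+R_d+O(1/z)\right]Y+Bj,\qquad B=O(1),\quad B_0=1+O(1/z).
\end{equation}

Let $K(N,N')$ be the propagator of (\ref{diag}) multiplied by
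$E(N')/E(N)$, and let $K_0$ be the same object without the $O(1/z)$ term.
The matrix $K_0$ is diagonal and its first entry is 1. The other entries
are $O(e^{-\gamma(N-N')})$, by the second rate in (\ref{rates}) and
because $q$ is large. The first rate gives
$\int_0^NdN'/z(N')=O(1/z(N))$. Variation of constants and Gronwall's
inequality then give $K-K_0=O(1/z(N))$, that is,
\begin{equation}\label{prop}
K(N,N')=e_0e_0^{\,T}+O\!\left(\frac1{z(N)}+e^{-\gamma(N-N')}\right),
\end{equation}
where $e_0$ is the first basis vector.

From $z=Z_0$ to $z=z_0$ a bounded number of e-folds elapses. In the
variables $(y_0,\sigma,\omega,\nu)$ all coefficients are then bounded,
except for the damping $-q\nu$. So $K$ stays bounded down to $z_0$.

Now let $N_1$ be the first time at which $z=\sqrt{z_i}$, and define
\begin{equation}
{\cal A}=\psi(0)+\int_0^{N_1}\frac{j}{E}\,dN .
\end{equation}
Since $\epsilon\ge0$, we have $N_1\ge\frac12\ln z_i$. By (i),
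$J(0)=O(\|{\cal A}\|^2)$. By (iii), $\|Y(0)\|=O(\|{\cal A}\|)$ and
$\|Y_0(0)-\psi(0)\|=O(\|{\cal A}\|/z_i)$. The third rate in (\ref{rates})
gives $J/E^2=O(J(0)e^{-2\gamma N})$. Inserting (\ref{prop}) in
\begin{equation}
\frac{Y(N_1)}{E(N_1)}=K(N_1,0)Y(0)+\int_0^{N_1}K(N_1,N)B\,\frac jE\,dN,
\end{equation}
we obtain
\begin{equation}
\left\|\frac{Y(N_1)}{E(N_1)}-{\cal A}e_0\right\|^2
=O\!\left(\frac1{z_i}+N_1e^{-2\gamma N_1}\right)\|{\cal A}\|^2
=O(z_i^{-\gamma/2})\|{\cal A}\|^2 .
\end{equation}
Because $K$ is bounded, this error keeps its size relative to $E$ at later
times. The noise acting after $N_1$ adds only
$O(e^{-2\gamma N_1})\|{\cal A}\|^2$.

Let $X_g$ be the noise-free solution with $X_g(N_1)=E(N_1)(1,-g,0,0)$.
We have shown that, {\it under (i)--(iii), for $N\ge N_1$ and $z\ge z_0$,}
\begin{equation}\label{main}
\|X-{\cal A}X_g\|=O(z_i^{-\gamma/4})\,E\,\|{\cal A}\|,\qquad
X_g=E\left[(1,-g,0,0)+O(1/z)\right].
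\end{equation}
Thus one random amplitude controls the inflaton, the bath and, through
(\ref{constr}), the metric. Omitting the noise from the fluid equation, as
some codes do, changes $B$ only within the estimates in (\ref{diag}). It
therefore does not affect (\ref{main}).

The relation $\theta=-g\psi$ says that $\delta\rho/3-V_\phi\delta\phi$
vanishes, so the mode is in pressure balance. It is the counterpart of
Field's isobaric thermal instability, which Balbus extended to evolving
media \cite{field}.

\section{Matter and metric power spectra}

By (\ref{mu}), the time delay $\delta\phi/\dot\phi=\psi/H$ is propagated
by
\begin{equation}\label{U}
{\cal U}(t,t')=\frac{{\cal G}(t)}{{\cal G}(t')}
\exp\left[-k^2\!\int_{t'}^t\frac{dt''}{a^2\Upsilon}\right],\qquad
{\cal G}=\exp\int c\;d\ln(\rho a^3).
\end{equation}
For constant $c$, ${\cal G}\propto(\rho a^3)^c$. The growth is set by the
comoving energy of the bath, whatever the potential and the expansion
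history. For a stationary bath it reduces to the $a^{3c}$ of \cite{gm}.

Up to the error in (\ref{main}), $E^2\|{\cal A}\|^2=H^2\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma(k,t)=\frac{\|\delta\phi_i\|^2}{\dot\phi_i^2}\,{\cal U}^2(t,t_i)
+\int_{t_i}^tdt'\,\frac{2T}{a^3\Upsilon\dot\phi^2}\,{\cal U}^2(t,t').
\end{equation}
On the growing mode (\ref{constr}) gives
$z^2\Phi=\epsilon_r[4g+O(1/z)]\psi$. Hence, for $1\ll z\le\sqrt{z_i}$ and
$g$ bounded away from zero at the time $t$,
\begin{equation}\label{inside}
{\cal P}_\phi=\frac{k^3\dot\phi^2}{2\pi^2}\,\Sigma(k,t),\qquad
{\cal P}_\Phi=\left(\frac{2\Upsilon\dot\phi\,a^2}{M^2k^2}\right)^2
{\cal P}_\phi ,
\end{equation}
with relative errors $O(z^{-1}+z_i^{-\gamma/4})$.

To pass through Hubble exit, at the time $t_k$, I assume steady slow roll
with $c>0$ near that time only. Precisely, I take the limit in which
$1/q,\epsilon,\lambda,\beta,g-3$ and their derivatives, together with
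$c'$, tend to zero on each fixed range $z_0\le z\le Z$. There
$\nu=O(1/q)$ after a short transient, and (\ref{system}) tends to
\begin{equation}\label{limit}
\psi'=-c\theta,\qquad \theta'=\frac{z^2}{3}u-(4+c)\theta,\qquad
u'=-3u-\theta-3\psi .
\end{equation}

Following Graham and Moss, I solve this stage with Meijer functions. Write
each variable as $\int(ds/2\pi i)(z^2/12)^{-s}\tilde x(s)$, with
$0<{\rm Re}\,s<3c/2$, so that a prime multiplies $\tilde x$ by $2s$. The
first and third equations give
\begin{equation}\label{mult}
\tilde\theta=-\frac{2s}{c}\tilde\psi,\qquad
\tilde u=-\frac{3c-2s}{c(3+2s)}\tilde\psi .
\end{equation}
The second becomes $4\tilde u(s+1)=(2s+4+c)\tilde\theta(s)$. It is solved
by
\begin{equation}\label{mellin}
\tilde\psi(s)=\frac{\Gamma(s)\,\Gamma(\frac52+s)\,\Gamma(2+\frac c2+s)\,
\Gamma(\frac{3c}2-s)}{\Gamma(\frac52)\,\Gamma(2+\frac c2)\,
\Gamma(\frac{3c}2)} .
\end{equation}
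The shift of contour is allowed because $\tilde u$ has no pole at
$s=3c/2$.

Call this solution $\psi=f(z)$. The pole at $s=0$ gives $f(0)=1=-u(0)$.
The pole at $s=3c/2$ gives
$(\psi,\theta,w)={\cal T}_c^{-1}z^{-3c}[(1,-3,0)+O(1/z)]$ for large $z$,
with
\begin{equation}
{\cal T}_c=\frac{12^{-3c/2}\,\Gamma(\frac52)\,\Gamma(2+\frac c2)}
{\Gamma(\frac52+\frac{3c}2)\,\Gamma(2+2c)} .
\end{equation}
In the limit, $E=E(t_k)z^{-3c}$. At $z=Z$ the solution $X_g$ thus differs
from $E(t_k){\cal T}_c$ times (\ref{mellin}) by a relative amount
$O(1/Z)$. Since $K$ is bounded, the difference remains $O(1/Z)$
afterwards. Letting $Z\to\infty$ identifies the two solutions.

The comoving curvature perturbation is $\zeta=A/\epsilon$, which tends to
$-u$. I take $z\to0$ last and use the standard conservation of $\zeta$
outside the horizon. The result is
\begin{equation}\label{Pzeta}
{\cal P}_\zeta(k)={\cal T}_c^2\,\frac{k^3H^2(t_k)}{2\pi^2}\,\Sigma(k,t_k).
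\end{equation}
The background inside $\Sigma$ is the exact one.

For the metric, (\ref{constr}) gives $\Phi=\epsilon F$ on the solution
(\ref{mellin}), with $F=3(\psi-\theta+u)/z^2$. By (\ref{mult}),
$\tilde F=(3c-2s)\tilde\psi/[c(1+2s)(3+2s)]$. Let $\tau_n$ denote
independent random variables with densities
$\tau^{n-1}e^{-\tau}/\Gamma(n)$, and let an overbar denote their average.
The Mellin transform of $(1+x)^{-n}$ is $\Gamma(s)\Gamma(n-s)/\Gamma(n)$,
so
\begin{equation}
f=\overline{\left(1+\frac{z^2}{12\,\tau_{5/2}\,\tau_{2+c/2}}\right)^{-3c/2}},
\qquad
F=\overline{\left(1+\frac{z^2}{12\,\tau_{1/2}\,\tau_{2+c/2}}\right)^{-1-3c/2}}.
\end{equation}
Now $\tau_{5/2}$ is distributed as $\tau_{1/2}+\tau_2$, which shows that
$0<F\le f$. Using $\epsilon H/\dot\phi=-V_\phi/2V$, we obtain
\begin{equation}\label{ratio}
{\cal P}_\phi=\frac{\dot\phi^2}{H^2}f^2{\cal P}_\zeta,\qquad
\frac{{\cal P}_\Phi}{{\cal P}_\phi}
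=\left(\frac{V_\phi}{2V}\right)^2\frac{F^2(z)}{f^2(z)}
\le\left(\frac{V_\phi}{2V}\right)^2 .
\end{equation}
The bound is reached as $z\to0$. It equals the ratio of \cite{bellini},
measured in Hubble units, at $\alpha=1$. The ratio is small because
$\epsilon$ is small, and it does not stay so after inflation: before
re-entry in the radiation era, $|\Phi|=2|\zeta|/3$.

\section{The large-scale suppression factor}

Suppose that the history relaxes to a steady state, denoted by a star,
before the modes considered leave the horizon. As usual I neglect the
slow-roll drift of that state; the drift is included in (\ref{Pzeta}).
Normalize ${\cal G}$ to $a^{3c}$ at late times, and define
\begin{equation}
p=3c+\frac32,\qquad \ell^2(t)=2\int_t^\infty\frac{dt'}{a^2\Upsilon},\qquad
\Omega=\frac{T\dot\phi_*^2}{T_*\dot\phi^2}\,
\frac{(H_*\Upsilon_*\ell^2)^{1-p}}{a\,{\cal G}^2}.
\end{equation}
Here $\ell$ is the comoving distance over which the inflaton diffuses
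after the time $t$. It decreases monotonically, so $\Omega$ is a positive
function of $\ell^2$. In the steady state $\ell^{-2}=a^2H_*\Upsilon_*$ and
$\Omega=1$.

In (\ref{Pzeta}) we now have ${\cal G}(t_k)=(k/H_*)^{3c}$ and
$k^2\ell^2(t_k)=1/q_*\to0$. Changing the variable of integration to
$y=k^2\ell^2$ gives ${\cal P}_\zeta={\cal P}_\infty W(k)$, where
\begin{equation}\label{plateau}
{\cal P}_\infty={\cal T}_c^2\,\Gamma(p)\,
\frac{H_*^3T_*}{2\pi^2\dot\phi_*^2}\,q_*^{\,p-1}
\end{equation}
and
\begin{equation}\label{W}
W(k)=\frac1{\Gamma(p)}\left[\int_0^{y_i}dy\,y^{p-1}e^{-y}\,\Omega(y/k^2)
+\chi\,\Omega(\ell_i^2)\,y_i^{p-1}e^{-y_i}\right].
\end{equation}
Here $y_i=k^2\ell_i^2$, and $\chi=a_ik^2\|\delta\phi_i\|^2/T_i$ is the
initial inflaton power in units of equipartition.

The plateau (\ref{plateau}) has the known scaling $q^{3c+1/2}$ \cite{gm}
and serves here only as a normalization. Its constant differs from that
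of \cite{gm}, which is evaluated at $z=1$ and omits the heating term
$2\Upsilon\dot\phi\,\dot{\delta\phi}$ that appears in \cite{my,mg}. For
$c\to0$ it gives the familiar
$\sqrt{\pi}H^{5/2}\Upsilon^{1/2}T/(4\pi^2\dot\phi^2)$.

Equation (\ref{W}) replaces (\ref{ansatz}). By (\ref{ratio}), the same
factor multiplies the matter and the metric spectra. For a homogeneous
start ($\chi=0$) or a white initial spectrum ($\chi\propto k^2$), it gives
$W\propto k^{2p}$ when $k\ell_i\ll1$. The suppression index is therefore
\begin{equation}\label{index}
n_{\rm sup}=3+6c ,
\end{equation}
independently of the history. It equals 9 for linear friction and 21 for
cubic friction. If the inflaton starts in equilibrium ($\chi=1$), the
index is $1+6c$. These powers hold down to $k\gg a_iH_i$, where $W$ has
already fallen by a factor of order $q^{-p}$ in the first case.

Two examples are explicit. If the evolution begins in the steady state
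with $\chi=0$, then
\begin{equation}
W=1-\frac{\Gamma\!\left(p,\ k^2/a_i^2H_*\Upsilon_*\right)}{\Gamma(p)},
\end{equation}
where the numerator is the upper incomplete gamma function. The cutoff
lies at $k\approx a_iH_*\sqrt{3pQ}$, far inside the initial Hubble radius,
and its width in $\ln k$ is about $1/(2\sqrt p)$.

Next take a bath that starts hot, with constant $V_\phi$, constant $H$ and
$\Upsilon\propto T^c$. Put $n=4+c$. At large $q$, Eqs.~(\ref{bg}) give
$\dot\phi\propto T^{-c}$ and a linear equation for $T^n$. With a suitable
normalization of $a$, its solution is $(T/T_*)^n=1+a^{-n}$. Then
\begin{equation}
H_*\Upsilon_*\ell^2=\frac{{\cal F}}{a^2},\qquad
\Omega=\left(\frac T{T_*}\right)^{1-6c}{\cal F}^{\,1-p},\qquad
{\cal F}={}_2F_1\!\left(\frac cn,\frac2n;1+\frac2n;-a^{-n}\right).
\end{equation}
Expanding in $a^{-n}$ shows that the plateau is approached as
\begin{equation}
W\approx1-\frac{34c-6}{(4+c)(6+c)}\,\frac{\Gamma(p+n/2)}{\Gamma(p)}
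\left(\frac{H_*\Upsilon_*}{k^2}\right)^{n/2}.
\end{equation}

I now ask which spectra are possible at all. For homogeneous, white or
equilibrium initial data, (\ref{W}) has the form
\begin{equation}\label{laplace}
{\cal P}_\zeta(k)=k^{3+6c}\int_0^\infty d{\cal M}(\ell^2)\,e^{-k^2\ell^2},
\qquad d{\cal M}\ge0 .
\end{equation}
The noise contributes a density proportional to $\Omega\,\ell^{2p-2}$.
White data add a point mass at $\ell_i^2$, and equilibrium data add a
constant density beyond $\ell_i^2$.

There is no further restriction. Let $x=H_*\Upsilon_*\ell^2$, and let
$\Omega(x)$ be any smooth positive function on $[0,x_i]$ that equals 1
near $x=0$. Keep $T=T_*$, take $V\gg\rho$ so that $H=H_*$, and set
\begin{equation}
a^{-2p}=p\int_0^x\Omega(x')\,x'^{\,p-1}dx',\qquad
\Upsilon=\Upsilon_*\,\Omega\,(xa^2)^{p-1},\qquad
\Upsilon\dot\phi^2=4H_*\rho_* .
\end{equation}
Differentiating the first relation gives
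$dx/da=-2\Upsilon_*/(a^3\Upsilon)$, as the definition of $\ell$ requires.
Since ${\cal G}=a^{3c}$ and $2p-2=1+6c$, this background reproduces the
prescribed $\Omega$.

The field is monotonic, so $\Upsilon/T^c$ and $V$ can be read off as
functions of $\phi$ from $\Upsilon(t)$ and the first of Eqs.~(\ref{bg}).
The background is smooth and becomes steady after a finite time, so (i)
and (ii) hold. Densities of this kind approximate any positive measure
with a convergent Laplace transform. Hence {\it the limiting spectra,
closed under uniform convergence on compact intervals of $k>0$, are
exactly those of the form (\ref{laplace})}.

Let $n_s-1=d\ln{\cal P}_\zeta/d\ln k$, and let $\langle\cdot\rangle_k$ be
the normalized average with weight $e^{-k^2\ell^2}d{\cal M}$.
Differentiating (\ref{laplace}) gives
\begin{equation}
n_s=4+6c-2k^2\langle\ell^2\rangle_k,\qquad
\frac{dn_s}{d\ln k}=-4k^2\langle\ell^2\rangle_k
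+4k^4\left(\langle\ell^4\rangle_k-\langle\ell^2\rangle_k^2\right).
\end{equation}
The limiting spectrum of every such history therefore obeys
\begin{equation}\label{bounds}
n_s\le4+6c,\qquad \frac{dn_s}{d\ln k}\ge-2\,(4+6c-n_s).
\end{equation}
Both bounds are sharp. The first is approached in the tail (\ref{index}).
The second is saturated by a point mass, for which
${\cal P}_\zeta\propto k^{3+6c}e^{-k^2\ell^2}$. They play the role that
the $k^4$ steepest growth of Byrnes, Cole and Patil \cite{bcp} has in
transient non-attractor models of cold inflation.

Finally, for homogeneous or white initial data ${\cal M}$ has bounded
support, so $k^{-2p}W$ is an entire function of $k^2$. The factor
(\ref{ansatz}) would need $n_{\rm sup}=2p$, and $k^{-2p}G^2$ would then
have poles at $k^2=k_o^2e^{\pm i\pi/p}$. No such history produces
(\ref{ansatz}) exactly.

\section{Final Remarks}

At strong friction the inflaton, the bath and the metric share one growing
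mode, whose variance is the quadrature (\ref{Sigma}). This extends the
stationary solution of Graham and Moss to general thermal and expansion
histories, with gravity included. It fixes the shape, the scale and the
index of the suppression that was postulated in \cite{bfh,bellini}, and it
determines the full set of spectra that an earlier transient can leave.

The results have definite limits. They are asymptotic in $\Upsilon/H$, and
I have not optimized the constants in (\ref{main}). Convergence can be
slow: for $c=3$ and a stationary bath, the numerical solution of
\cite{mg} follows the strong-friction scaling only for
$\Upsilon>10^4H$. The formulas should therefore not replace numerical
integration at moderate friction. Modes with $k$ of order $a_iH_i$ or
smaller are not covered, and (\ref{laplace}) requires the transient to be
over before the modes leave the horizon. The bath has been taken to be a
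perfect fluid with classical white noise, and I have made no fit to data.

\begin{references}
\bibitem{berera} A. Berera, Phys. Rev. Lett. {\bf 75}, 3218 (1995);
A. Berera and L. Z. Fang, {\it ibid.} {\bf 74}, 1912 (1995).
\bibitem{bfh} A. Berera, L. Z. Fang and G. Hinshaw, Phys. Rev. D
{\bf 57}, 2207 (1998).
\bibitem{bellini} M. Bellini, {\it Warm inflation: Towards a realistic
COBE data power spectrum for matter and metric thermal coupled
fluctuations}, arXiv preprint (April 2000).
\bibitem{leefang} W. Lee and L. Z. Fang, astro-ph/0009060.
\bibitem{cold} B. A. Powell and W. H. Kinney, astro-ph/0612006; S. Das,
G. Goswami, J. Prasad and R. Rangarajan, arXiv:1412.7093.
\bibitem{gm} C. Graham and I. G. Moss, JCAP 07 (2009) 013,
arXiv:0905.3500.
\bibitem{my} I. G. Moss and T. Yeomans, arXiv:1102.2833.
\bibitem{mg} M. Mirbabayi and A. Gruzinov, arXiv:2205.13227.
\bibitem{codes} M. Laine, S. Procacci and A. Rogelj, arXiv:2507.12849;
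G. S. Rodrigues and R. O. Ramos, arXiv:2504.17760; U. Kumar and S. Das,
arXiv:2604.24654; A. Rogelj, arXiv:2610.11880.
\bibitem{gang} M. R. Gangopadhyay, arXiv:2606.31430.
\bibitem{bbmr} M. Bastero-Gil, A. Berera, I. G. Moss and R. O. Ramos,
JCAP 05 (2014) 004.
\bibitem{levinson} N. Levinson, Duke Math. J. {\bf 15}, 111 (1948).
\bibitem{field} G. B. Field, Astrophys. J. {\bf 142}, 531 (1965);
S. A. Balbus, Astrophys. J. {\bf 303}, L79 (1986).
\bibitem{bcp} C. T. Byrnes, P. S. Cole and S. P. Patil, JCAP 06 (2019)
028.
\end{references}
\end{document}
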